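\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\overline{H}{}^{1}_{(p)}}
\newcommand{\osc}{\operatorname{osc}}

\title{The first $\ell^p$-cohomology of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first reduced $\ell^p$-cohomology of hyperbolic $n$-space vanishes exactly when $p\leq n-1$. We prove that it vanishes in the whole range $1<p\leq n-1$ for every Coxeter group whose nerve is a closed pseudomanifold of dimension $n-1$. No hyperbolicity, pinching or Loewner hypothesis is needed. Consequently, the same vanishing holds for every closed aspherical $n$-manifold whose fundamental group is commensurable with a Coxeter group. Along the way we show that an arbitrary non-amenable Coxeter group has nonzero first $\ell^p$-cohomology if and only if some function of finite $p$-energy takes different constant values on two half-spaces.
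\end{abstract}

\maketitle

\section{Introduction}

The Singer Conjecture predicts that the reduced $\ell^2$-cohomology of the universal cover of a closed aspherical $n$-manifold is concentrated in degree $n/2$. In degree one, and for $n\geq 3$, it says that every harmonic function of finite energy on the fundamental group is constant. The model case of hyperbolic space $\mathbb{H}^n$ satisfies much more. Its first reduced $L^p$-cohomology vanishes for all $1<p\leq n-1$, and is nonzero for $p>n-1$~\cite{Pansu89}.

Outside constant curvature, vanishing for $p>2$ has been derived from metric hypotheses. Pansu~\cite{Pansu08} obtains it for $p<1+(n-2)a$ when the sectional curvature lies in $[-1,-a^2]$. For a hyperbolic group, Bourdon and Pajot~\cite{BP} show that the first $\ell^p$-cohomology is nonzero once $p$ exceeds the conformal dimension of the boundary, and that this threshold is exact if the boundary is a Loewner space. Bourdon and Kleiner~\cite{BK13,BK15} establish a combinatorial Loewner property for certain hyperbolic Coxeter groups, and this determines the threshold for classes with continuous boundary values. In general, however, nonzero classes can appear below the conformal dimension~\cite{BP,BK15}. We are led to two questions.

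{\bf Question 1.} Let $M$ be a closed aspherical $n$-manifold. Does the first reduced $\ell^p$-cohomology of $\pi_1(M)$ vanish for all $1<p\leq n-1$?

{\bf Question 2.} When this cohomology is nonzero for a group, can it be detected by a function which is exactly constant on two large regions?

Question 1 is the $\ell^p$ form of the Singer Conjecture in degree one. Question 2 is the obstacle to a topological attack on it. A function of finite $p$-energy has boundary values only almost everywhere, and its level sets might accumulate at every point at infinity.

We answer both questions affirmatively for Coxeter groups. In particular, Question 1 is settled for the aspherical manifolds which Davis~\cite{Davis83} constructed from triangulated spheres. The main result, Theorem~\ref{vanish}, also allows the Davis complex to be singular and non-orientable. Question 1 for arbitrary aspherical manifolds is not settled here.

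The argument runs as follows. A function which is odd under a reflection can be cut off along the wall of that reflection at no cost in energy. Combined with Kesten's spectral gap, this turns any nonzero cohomology class into a function $\sigma$ which equals $0$ on one half-space and $1$ on another. A level set of $\sigma$ is then an $(n-1)$-cycle, and since it separates the two half-spaces, it carries a cohomology class of degree $n-2$ at infinity. After adjusting $\sigma$, we use further functions of finite energy to divide the far part of this cycle into pieces, each lying in a remote half-space. When $p\leq n-1$, H\"older's inequality shows that only finitely many cells meet $n-1$ of the pieces. So the cycle is too thin at infinity to carry such a class.

Several of the tools have precedents. Folding along walls was used to study combinatorial moduli in~\cite{BK13}. Decay of matrix coefficients is a standard way to exploit infinite normal subgroups in $\ell^p$-cohomology; compare~\cite{BMV}. Our choice of random level sets is a discrete version of Szpilrajn's proof that Hausdorff dimension bounds topological dimension~\cite[Chapter~VII]{HW}.

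Section~\ref{main.sec} contains the definitions, the statements of Theorems~\ref{criterion}, \ref{vanish} and~\ref{aspherical}, and the facts about Coxeter groups that we quote. In Section~\ref{cut.sec} we construct the functions needed for the argument. The three theorems are proved in Section~\ref{proof.sec}.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, $e$ is the identity of $W$, and $1<p<\infty$.

\section{$\ell^p$-cohomology and the main theorems}\label{main.sec}

\subsection{Functions of finite energy}

For $f\colon W\to\R$, define $df\colon W\times S\to\R$ by $df(w,s)=f(ws)-f(w)$. The functions of {\it finite $p$-energy} form the Banach space
$$D^p=\{f : df\in\ell^p(W\times S)\},\qquad \|f\|=|f(e)|+\|df\|_p .$$
This space is closed under $\min$, $\max$ and absolute values. The group acts on it by $(gf)(w)=f(g^{-1}w)$, preserving $\|df\|_p$. The {\it first reduced $\ell^p$-cohomology} is
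$$\Hp(W)=D^p\big/\,\overline{\R+\ell^p(W)}.$$
The same definition applies to any finitely generated group, and vanishing of $\Hp$ is a quasi-isometry invariant~\cite{BP}. It is equivalent to the constancy of all $p$-harmonic functions of finite $p$-energy~\cite{Puls}. For a non-amenable group the subspace $\R+\ell^p$ is closed, so reduced and unreduced cohomology agree~\cite{BMV}.

A {\it reflection} is a conjugate $r$ of an element of $S$. Its {\it wall} consists of the edges $\{w,rw\}$ of the Cayley graph. Deleting them divides $W$ into two {\it half-spaces}, which $r$ interchanges. We write $H^c=W\setminus H$.

\begin{defn}
Two half-spaces are {\it $p$-separated} if some $\sigma\in D^p$ equals $0$ on the first and $1$ on the second. By truncating, we may always assume $0\leq\sigma\leq1$.
\end{defn}

The {\it nerve} of $(W,S)$ is the simplicial complex whose simplices are the nonempty $T\subset S$ generating finite subgroups $W_T$. A finite complex is a {\it closed $k$-pseudomanifold} if every simplex lies in a $k$-simplex, every $(k-1)$-simplex lies in exactly two $k$-simplices, and any two $k$-simplices are joined by a gallery. A {\it gallery} is a sequence of top-dimensional cells in which consecutive terms are distinct and share a facet.

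\subsection{The Main Theorems}

Our first result answers Question 2. It makes no assumption on the nerve.

\begin{thm}\label{criterion}
Let $W$ be a non-amenable Coxeter group. Then $\Hp(W)\neq0$ if and only if there are two $p$-separated half-spaces with distinct walls.
\end{thm}

\begin{thm}\label{vanish}
Let $W$ be a Coxeter group whose nerve is a closed $(n-1)$-pseudomanifold, $n\geq3$. Then
$$\Hp(W)=0\qquad\text{for all }\ 1<p\leq n-1.$$
\end{thm}

\begin{thm}\label{aspherical}
Let $M$ be a closed aspherical manifold of dimension $n\geq3$ whose fundamental group is commensurable with a Coxeter group. Then $\Hp(\pi_1(M))=0$ for all $1<p\leq n-1$.
\end{thm}

{\bf Remark.} The bound $n-1$ is attained by cocompact reflection groups of $\mathbb{H}^n$, in each dimension where these exist. Theorem~\ref{vanish} also applies to the hyperbolic Coxeter groups with pseudomanifold nerve that Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS} construct in all dimensions. For those groups $\Hp\neq0$ when $p$ is large, and the theorem shows that this cannot happen until $p$ exceeds the topological dimension of the boundary.

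{\bf Remark.} Our interest is in the range $p>2$, where von Neumann dimension is unavailable. At $p=2$, the closest earlier results are those of Davis and Okun~\cite{DO}, who proved the Singer Conjecture for right-angled groups in dimensions at most four. They also conjectured values for the $\ell^2$-Betti numbers when the nerve $L$ is a flag surface~\cite[Conjecture~11.5.1]{DO}; Avramidi, Okun and Schreve~\cite{AOS} treat the torus and the projective plane. The case $n=3$, $p=2$ of Theorem~\ref{vanish} yields these values. Indeed, $b_0^{(2)}=b_3^{(2)}=0$ for an infinite $3$-pseudomanifold, so $b_1^{(2)}=0$ forces $b_2^{(2)}$ to equal the orbifold Euler characteristic $1-\chi(L)/2$.

\subsection{Roots, walls and the Davis complex}

We recall the geometric representation. The group $W$ acts faithfully on a real vector space with basis $\{\alpha_s\}_{s\in S}$, preserving the form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{st})$. The {\it roots} are the vectors $w\alpha_s$. A root $\beta$ determines the reflection $x\mapsto x-2\langle x,\beta\rangle\beta$ and one of its half-spaces, $H_\beta=\{w: w^{-1}\beta\text{ is positive}\}$. We have $gH_\beta=H_{g\beta}$ and $H_{-\beta}=H_\beta^c$. Two half-spaces are {\it nested} if one contains the other. Two walls {\it cross} if all four intersections of their half-spaces are nonempty.

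We use the following known facts. General references are~\cite{Davis,Krammer}.

\begin{enumerate}
\item[(W1)] A geodesic in the Cayley graph crosses each wall at most once. In particular, only finitely many walls separate two given elements.

\item[(W2)] $H_\beta$ and $H_\gamma$ are nested if and only if $\langle\beta,\gamma\rangle\geq1$. Their walls cross if and only if $|\langle\beta,\gamma\rangle|<1$, which happens if and only if the two reflections are distinct and generate a finite group. Only finitely many numbers in $(-1,1)$ occur as $\langle\beta,\gamma\rangle$~\cite{BH,Krammer}.

\item[(W3)] There is a number $\nu$ such that any family of pairwise crossing walls has at most $\nu$ members~\cite{NR}.

\item[(W4)] If some irreducible factor of $W$ is neither finite nor affine, then $W$ has three pairwise disjoint half-spaces. This is due to H\'ee; see~\cite{CR}.

\item[(W5)] The {\it Davis complex} $\Sigma$ is a locally finite complex of convex polytopes with vertex set $W$. It has one cell of dimension $|T|$ for each coset of each finite $W_T$, and the link of every vertex is the nerve. Moussong's metric on $\Sigma$ is CAT(0). The fixed set of a reflection divides $\Sigma$ into two open convex sets, whose vertex sets are its half-spaces. We write $\widehat H$ for the open set corresponding to $H$. A cell with all its vertices in $H$ lies in $\widehat H$. A cell with vertices in both $H$ and $H^c$ is invariant under the reflection.
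\end{enumerate}

By ping-pong, the reflections in three pairwise disjoint half-spaces generate $\Z/2*\Z/2*\Z/2$, which is non-amenable. So (W4) shows that $W$ is either virtually abelian or non-amenable, and that in the second case it has three pairwise disjoint half-spaces.

Cells have finite stabilizers. Hence (W2) and (W5) give:
\begin{equation}\label{margin}
\text{if $H\subsetneq H'$ are half-spaces, every cell with a vertex in $H$ lies in $\widehat{H'}$.}
\end{equation}

\section{Functions that are constant on half-spaces}\label{cut.sec}

In this section $W$ is any infinite Coxeter group. We develop a way to produce $p$-separated half-spaces, and then use it to improve a given separating function.

The starting point is the following observation. Let $H$ be a half-space of $r$, and let $f\in D^p$ satisfy $rf=-f$. On an edge $\{w,rw\}$ of the wall we have $|f(w)|=\frac12|f(w)-f(rw)|$. Therefore
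\begin{equation}\label{fold}
f\cdot\mathbf{1}_H\in D^p\qquad\text{whenever $f\in D^p$ and $rf=-f$.}
\end{equation}

\begin{defn}
An {\it evaluation} is a bounded linear functional $\chi\colon D^p\to\R$ with $\chi(1)=1$.
\end{defn}

\begin{lem}\label{eval}
(A) An infinite subgroup $G\leq W$ has at most one invariant evaluation. If it has one, that evaluation is invariant under the normalizer of $G$.

(B) If $W$ has an invariant evaluation, then $\Hp(W)=0$.
\end{lem}

\begin{proof}
The difference of two evaluations $\chi,\chi'$ vanishes on constants. By the Hahn--Banach theorem it is given by pairing $df$ with some $\theta\in\ell^{p'}(W\times S)$, where $p'$ is the conjugate exponent. Finitely supported functions are dense in $\ell^p$ and in $\ell^{p'}$, and $W$ acts freely on $W\times S$. Hence, for each $f\in D^p$,
\begin{equation}\label{decay}
(\chi-\chi')(gf)\longrightarrow0\qquad\text{as $g\to\infty$ in $W$.}
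\end{equation}

{\it (A)} If $\chi$ and $\chi'$ are both $G$-invariant, the left side of~(\ref{decay}) is constant on $G$, so it is zero. An element of the normalizer carries a $G$-invariant evaluation to another one, and therefore fixes it.

{\it (B)} Let $\chi$ be $W$-invariant and take $\chi'(f)=f(e)$. Then~(\ref{decay}) says that $h=f-\chi(f)$ tends to $0$ at infinity. Put $h_\epsilon=\max(-\epsilon,\min(h,\epsilon))$. The function $h-h_\epsilon$ has finite support. Since $|dh_\epsilon|\leq\min(|dh|,2\epsilon)$, dominated convergence gives $h_\epsilon\to0$ in $D^p$ as $\epsilon\to0$. Thus $f$ lies in the closure of $\R+\ell^p(W)$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $H$ and $H'$ be half-spaces which are not $p$-separated. Let $r_1,\dots,r_k$ be reflections, each having a half-space $H_i$ with $H'\subset H_i$ and $H\subset H_i^c$. Suppose that $G=\langle r_1,\dots,r_k\rangle$ is non-amenable. Then there is a $G$-invariant evaluation $\chi$ such that $\chi(f)=0$ whenever $f\in D^p$ vanishes on some $H_i$ or on some $H_i^c$.
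\end{prop}

\begin{proof}
Let $J_i=\{f\in D^p: f\cdot\mathbf{1}_{H_i}\in D^p\}$ and $J=J_1+\dots+J_k$. The space $J_i$ contains every $f\in D^p$ which vanishes on $H_i$ or on $H_i^c$. By~(\ref{fold}) it also contains $f-r_if$ for every $f\in D^p$.

We first note that $1\notin J$. For if $1=\sum f_i$ with $f_i\in J_i$, then $\sum f_i\cdot\mathbf{1}_{H_i}$ belongs to $D^p$, equals $0$ on $H$, and equals $1$ on $H'$.

Now consider the averaging operator
$$A=\frac1{2k}\sum_{i=1}^k(1+r_i).$$
Since $G$ is non-amenable and acts freely on $W\times S$, Kesten's theorem~\cite{Kesten} shows that $A$ has norm less than $1$ on $\ell^2(W\times S)$. Its norm on $\ell^1$ and $\ell^\infty$ is at most $1$. By interpolation, its norm on $\ell^p(W\times S)$ is some $\rho<1$.

Thus $\|d(A^mf)\|_p\leq\rho^m\|df\|_p$ for $f\in D^p$. Also $\|Af-f\|\leq C\|df\|_p$ for a constant $C$ independent of $f$. It follows that $A^mf$ converges geometrically in $D^p$ to a constant $\chi(f)$, and that $\chi$ is an evaluation. The series $h=\sum_{m\geq0}(A^mf-\chi(f))$ converges in $D^p$, and
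$$f-\chi(f)=h-Ah=\frac1{2k}\sum_{i=1}^k(h-r_ih)\in J.$$
So $J$ contains the hyperplane $\ker\chi$. As $1\notin J$, we get $J=\ker\chi$. Both asserted properties of $\chi$ follow.
\end{proof}

Next we examine how a wall can sit relative to an infinite dihedral group. Let $K_0\supsetneq K_1$ be half-spaces, with roots $\alpha_0,\alpha_1$ and reflections $t_0,t_1$. Put $c=\langle\alpha_0,\alpha_1\rangle\geq1$ and $u=t_1t_0$. Define $\alpha_m$ for all $m\in\Z$ by
\begin{equation}\label{recurrence}
\alpha_{m+1}+\alpha_{m-1}=2c\,\alpha_m .
\end{equation}
A direct computation for $m=0,1$, together with linearity, gives $u\alpha_m=\alpha_{m+2}$. So each $\alpha_m$ is a root. Let $K_m$ and $t_m$ be its half-space and reflection. Since $K_2=t_1(K_0^c)\subsetneq t_1(K_1^c)=K_1$, we have
$$\cdots\supsetneq K_{-1}\supsetneq K_0\supsetneq K_1\supsetneq K_2\supsetneq\cdots,\qquad uK_m=K_{m+2}.$$
We call this the {\it chain} generated by $K_0\supsetneq K_1$. By (W1), its union is $W$ and its intersection is empty. Any two consecutive $t_m$ generate $\langle t_0,t_1\rangle$. We call a reflection, or either of its half-spaces, {\it transverse} to the chain if its wall crosses the walls of infinitely many $t_m$.

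\begin{lem}\label{dihedral}
Fix a chain as above.

(A) If a reflection $q$ is not transverse, then for all large $m$ each of $K_m$ and $K_{-m}^c$ lies in a single half-space of $q$.

(B) If $q$ is transverse, then every $u$-invariant evaluation is $q$-invariant.

(C) Two transverse half-spaces are never $p$-separated.
\end{lem}

\begin{proof}
{\it (A)} Choose an edge in the wall of $q$. For large $m$, both of its endpoints lie in $K_{-m}\setminus K_m$, and the wall of $q$ crosses neither that of $t_m$ nor that of $t_{-m}$. Both half-spaces of $q$ meet $K_m^c$, so one of them misses $K_m$. Likewise one of them misses $K_{-m}^c$.

Before proving (B) and (C), we describe a transverse reflection $q$ with root $\beta$. By (W2), the sequence $\langle\beta,\alpha_m\rangle$ takes some value $b\in(-1,1)$ infinitely often. It also satisfies the recurrence~(\ref{recurrence}). If $c>1$ it has the form $x\mu^m+y\mu^{-m}$ with $\mu>1$, and if $c=1$ it has the form $x+ym$. In either case we conclude that
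$$\langle\beta,\alpha_m\rangle=b\ \text{ for all }m,\qquad\text{and}\qquad b=0\ \text{ or }\ c=1.$$
If $b=0$, then $u$ fixes $\beta$ and commutes with $q$.

Suppose $b\neq0$. Then $c=1$, and the nonzero vector $\delta=\alpha_1-\alpha_0$ is orthogonal to $\delta$, $\alpha_0$ and $\beta$. For $a\in\delta^\perp$, consider the Eichler transformation
$$E_a(x)=x+\langle x,a\rangle\delta-\langle x,\delta\rangle a-\tfrac12\langle a,a\rangle\langle x,\delta\rangle\delta .$$
One checks that $E_aE_{a'}=E_{a+a'}$, that $u=E_{2\alpha_0}$, and that $qE_aq=E_{qa}$. Hence $u$ commutes with $quq$, and $u^k\beta=\beta+2kb\,\delta$. The element $z=u\cdot quq=E_{2(\alpha_0+q\alpha_0)}$ fixes $\beta$ and $\delta$. It has infinite order, because $z^k\alpha_0=\alpha_0+4k(1-b^2)\delta$.

{\it (B)} Whether or not $b=0$, the element $v=quq$ has infinite order and commutes with $u$. If $\chi$ is $u$-invariant, it is therefore $v$-invariant by Lemma~\ref{eval}(A). The evaluation $f\mapsto\chi(qf)$ is also $v$-invariant. By uniqueness, it equals $\chi$.

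{\it (C)} Suppose $\sigma\in D^p$ equals $0$ on $H=H_\beta$ and $1$ on $H'=H_{\beta'}$, and that both are transverse, with constants $b$ and $b'$. It suffices to find an element $g$ of infinite order which preserves $H$ and a nonempty subset $H''\subset H'$. For then, choosing $x\in H$ and $y\in H''$, we have $\sigma(g^ky)-\sigma(g^kx)=1$ for all $k$. This is impossible, since these pairs of points are a fixed distance apart and $d\sigma$ tends to $0$ at infinity.

If $b=b'=0$, take $g=u$ and $H''=H'$. Otherwise, by symmetry, assume $b\neq0$. As $\langle\beta,u\beta\rangle=1$ and $u\beta\neq\beta$, the half-spaces $u^kH$, $k\in\Z$, form a strictly monotone sequence. Their union is $W$ by (W1). Choose $k$ so that $u^kH$ meets $H'$. Since $\beta'$ is orthogonal to $\delta$ and $H\subset (H')^c$, we have
$$\langle u^k\beta,-\beta'\rangle=\langle\beta,-\beta'\rangle\geq1 .$$
So $u^kH$ and $(H')^c$ are nested, and our choice of $k$ forces $(H')^c\subset u^kH$. Now take $H''=(u^kH)^c$ and $g=z$, which fixes both $\beta$ and $u^k\beta$.
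\end{proof}

We can now improve a separating function. Nested half-spaces $K\supsetneq K'$ need not have $K^c$ and $K'$ $p$-separated. The next proposition provides a substitute on the region where $\sigma$ takes intermediate values.

\begin{prop}\label{cutoff}
Let $H_0$ and $H_1$ be $p$-separated half-spaces, and let $\mathcal{P}$ be a finite set of pairs of half-spaces $K\supsetneq K'$. There is a function $\sigma\in D^p$, with $0\leq\sigma\leq1$, $\sigma|_{H_0}=0$ and $\sigma|_{H_1}=1$, that has the following property. For each pair in $\mathcal{P}$, some $\varphi\in D^p$ satisfies
$$\varphi=0\ \text{ on }K^c,\qquad \varphi\geq1\ \text{ on }K'\cap\{\tfrac14\leq\sigma\leq\tfrac34\}.$$
\end{prop}

\begin{proof}
We first arrange that, for each pair in $\mathcal{P}$, the function $\sigma$ is identically $0$ or identically $1$ on a half-space of some reflection $t_m$ in the chain generated by that pair. We treat the pairs one at a time.

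Suppose that $\sigma\in D^p$ has values in $[0,1]$, equals $0$ on each member of a finite family $\mathcal{H}_0\ni H_0$ of half-spaces, and equals $1$ on each member of a finite family $\mathcal{H}_1\ni H_1$. Let $(K_m)$ be the next chain. We will add some $K_m$ or $K_m^c$ to one of the families, changing $\sigma$ if necessary.

If a member of either family contains some $K_m$ or $K_m^c$, no change is needed. So assume this does not happen. By Lemma~\ref{dihedral}(A), each member is then either transverse or {\it confined}, meaning that it lies in $K_{-m}\setminus K_m$ for some $m\geq1$.

Call a member {\it detached} if it is $p$-separated from some $K_m$, and hence from $K_m$ for all large $m$. Suppose that every member of $\mathcal{H}_0$ is detached. Taking a minimum of finitely many functions, we find $\psi\in D^p$ with values in $[0,1]$ which equals $0$ on all of them and $1$ on some $K_m$. We replace $\sigma$ by $\max(\sigma,\psi)$ and add $K_m$ to $\mathcal{H}_1$. The case in which every member of $\mathcal{H}_1$ is detached is symmetric.

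It remains to rule out the existence of $H\in\mathcal{H}_0$ and $H'\in\mathcal{H}_1$, neither of them detached. Let $q$ and $q'$ be their reflections. They are not both transverse, by Lemma~\ref{dihedral}(C). Exchanging the families and replacing $\sigma$ by $1-\sigma$ if needed, we may assume $H\subset K_{-m}\setminus K_m$.

The half-spaces $H$, $u^mH$ and $u^{2m}H$ are pairwise disjoint, so $\langle q,t_m,t_{m+1}\rangle$ is non-amenable. Each of its three generators has $H$ on one side and $K_{m+1}$ on the other. Proposition~\ref{dichotomy} gives a $u$-invariant evaluation $\chi$ which annihilates every function in $D^p$ that vanishes on $H$. In particular,
$$\chi(\sigma)=0.$$
If $H'$ is confined, the same argument gives a $u$-invariant evaluation $\chi'$ with $\chi'(1-\sigma)=0$, and $\chi'=\chi$ by Lemma~\ref{eval}(A). If $H'$ is transverse, then $\chi$ is $q'$-invariant by Lemma~\ref{dihedral}(B). The function $q'(1-\sigma)$ vanishes on $(H')^c\supset H$, so again $\chi(1-\sigma)=0$. In both cases $\chi(1)=0$, a contradiction. This completes the construction of $\sigma$.

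Now fix a pair $K_0=K\supsetneq K_1=K'$ in $\mathcal{P}$, and put $\omega=\min(\sigma,1-\sigma)\geq0$. There is a reflection $t\in\langle t_0,t_1\rangle$ such that $\omega$ vanishes on one half-space of $t$. Then $t\omega$ vanishes on the other, so $|\omega-t\omega|\geq\omega$.

The elements $1-t_0$ and $1-t_1$ generate the augmentation ideal of $\Z[\langle t_0,t_1\rangle]$ as a right ideal. Hence
$$\omega-t\omega=g_0+g_1,\qquad\text{where } g_i\in D^p\text{ and }t_ig_i=-g_i .$$
By~(\ref{fold}), the function $\varphi=4|g_0|\cdot\mathbf{1}_{K}+4|g_1|\cdot\mathbf{1}_{K'}$ belongs to $D^p$. It vanishes on $K^c$, and on $K'$ it is at least $4\omega$.
\end{proof}

\section{Proofs of Theorems~\ref{criterion}, \ref{vanish} and~\ref{aspherical}}\label{proof.sec}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Half-spaces are infinite, so a function which equals $0$ on one and $1$ on another is not in $\R+\ell^p(W)$. This subspace is closed because $W$ is non-amenable. Thus a $p$-separated pair gives a nonzero class.

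Conversely, suppose that no two half-spaces with distinct walls are $p$-separated. By Lemma~\ref{eval}(B), it is enough to find a $W$-invariant evaluation.

By (W4) there are pairwise disjoint half-spaces $H_1,H_2,H_3$, with reflections $r_1,r_2,r_3$. Put $K_0=H_2$ and $K_1=r_2H_3$, so that $H_1^c\supsetneq K_0\supsetneq K_1$. Consider the chain generated by $K_0\supsetneq K_1$. Its reflections $t_0=r_2$ and $t_1=r_2r_3r_2$, together with $r_1$, generate the non-amenable group $G=\langle r_1,r_2,r_3\rangle$. Proposition~\ref{dichotomy}, applied to $H_1$ and $K_1$, gives a $G$-invariant evaluation $\chi$.

Let $q$ be any reflection. If $q$ is transverse to the chain, then $\chi$ is $q$-invariant by Lemma~\ref{dihedral}(B). Otherwise, by Lemma~\ref{dihedral}(A), some half-space $H$ of $q$ lies in $K_{1-2m}$ for a large $m$. Then $u^mH\subset K_1$. Each of the reflections $r_1$, $t_0$, $t_1$ and $u^mqu^{-m}$ has $H_1$ on one side and $u^mH$ on the other, and these two half-spaces have distinct walls. The four reflections generate $\langle G,q\rangle$. By Proposition~\ref{dichotomy} this group has an invariant evaluation, which equals $\chi$ by Lemma~\ref{eval}(A).

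So $\chi$ is invariant under every reflection, and hence under $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
The nerve is not a simplex, so $W$ is infinite. Suppose first that $W$ is virtually abelian. Choose $g\in W$ of infinite order with finitely many conjugates. Left translation by $g$ moves all points a bounded distance, so $gf-f\in\ell^p(W)$ for every $f\in D^p$. Thus $f$ is congruent modulo $\ell^p(W)$ to $f_N=\frac1N\sum_{j=1}^Ng^jf$. Approximating $df$ by finitely supported functions, and using $p>1$, we see that $\|df_N\|_p\to0$. Hence $\Hp(W)=0$.

From now on $W$ is non-amenable. Suppose that $\Hp(W)\neq0$. By Theorem~\ref{criterion} there are $p$-separated half-spaces $H_0$ and $H_1$ with distinct walls. Since $\ell^p\subset\ell^{n-1}$, they are also $(n-1)$-separated, and we take $p=n-1$ for the rest of the proof. All chains and cochains below have coefficients in $\Z/2$.

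The hypothesis on the nerve implies that $\Sigma$ has dimension $n$ and that each $(n-1)$-cell lies in exactly two $n$-cells. Any two $n$-cells are joined by a gallery, since this holds for those at a given vertex, and every edge lies in an $n$-cell. By~(\ref{margin}), no cell has vertices in both $H_0$ and $H_1$.

{\it Step 1: a cocycle dual to a gallery.}
Choose a gallery $Q_0,\dots,Q_l$ such that $Q_0$ has a vertex in $H_0$ and $Q_l$ has a vertex in $H_1$. Let $P_i$ be the common facet of $Q_{i-1}$ and $Q_i$, and let $\kappa=\sum_iP_i^*$ be the sum of the dual cochains. Then
\begin{equation}\label{kappa}
\delta\kappa=Q_0^*+Q_l^* .
\end{equation}
Let $\Sigma'$ be obtained from $\Sigma$ by deleting two points: an interior point of $Q_0$ lying in $\widehat{H_0}$, and an interior point of $Q_l$ lying in $\widehat{H_1}$. Let $\Sigma''$ be the subcomplex obtained by deleting the interiors of all the $Q_i$ and $P_i$. The space $\Sigma'$ deformation retracts onto the subcomplex complementary to the interiors of $Q_0$ and $Q_l$, on which $\kappa$ is a cocycle. So we obtain a class
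$$[\kappa]\in H^{n-1}(\Sigma',\Sigma'').$$
The open convex set $\Omega=\widehat{H_0^c}\cap\widehat{H_1^c}$ is contained in $\Sigma'$.

{\it Step 2: half-spaces covering a neighborhood of infinity.}
Let $F\subset W$ consist of $e$ and the vertices of all the $Q_i$. We claim that there are finitely many triples of half-spaces
$$K_a^+\supsetneq K_a\supsetneq K_a^-,\qquad a=1,\dots,k,$$
such that each $K_a^+$ is disjoint from $F$, and the $K_a^-$ cover all but finitely many elements of $W$.

Let $\nu_F$ be the number of walls which separate two elements of $F$, and put $N=\nu_F+2\nu+1$, with $\nu$ as in (W3). Let $w$ have length at least $N$. The first $N$ edges of a geodesic from $e$ to $w$ determine $N$ distinct half-spaces containing $w$ but not $e$. At least $2\nu+1$ of these are disjoint from $F$. If two of them are not nested, their walls cross. So at most $\nu$ of them are maximal under inclusion, and at most $\nu$ are minimal. One of them is therefore neither, which gives a strictly nested triple containing $w$. All the walls used meet the ball of radius $N$ about $e$, so only finitely many triples arise. This proves the claim.

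Put $O_a=\Omega\cap\widehat{K_a^+}$ and $O=\bigcup_aO_a$. Since $K_a^+$ misses $F$, we have $O\subset\Sigma''$.

Apply Proposition~\ref{cutoff} to the pairs $K_a\supsetneq K_a^-$. We obtain $\sigma,\varphi_1,\dots,\varphi_k\in D^{n-1}$ with $\sigma|_{H_0}=0$, $\sigma|_{H_1}=1$, and
\begin{equation}\label{phi}
\varphi_a=0\ \text{ on }K_a^c,\qquad\varphi_a\geq1\ \text{ on }K_a^-\cap\{\tfrac14\leq\sigma\leq\tfrac34\}.
\end{equation}

{\it Step 3: a level cycle.}
For each $n$-cell $Q$ choose a vertex $v_Q$, taking it in $H_0\cup H_1$ whenever this is possible. For $\tau\in(\frac13,\frac23)$, let $C$ be the locally finite chain consisting of all $Q$ with $\sigma(v_Q)>\tau$. Let $Z=\partial C$, and let $|Z|$ be the union of the closed cells of $Z$. Since $C$ contains $Q_l$ but not $Q_0$, equation~(\ref{kappa}) gives
\begin{equation}\label{odd}
\kappa(Z)=1 .
\end{equation}
If an $(n-1)$-cell has a vertex in $H_0$, then neither adjacent $n$-cell is in $C$. If it has a vertex in $H_1$, then both are. So no cell of $Z$ has a vertex in $H_0\cup H_1$, and $|Z|\subset\Omega$.

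{\it Step 4: labelling the cycle.}
Choose $\tau\in(\frac13,\frac23)$ and $\tau_1,\dots,\tau_k\in(0,1)$ independently and uniformly at random. The {\it label} of a vertex $w$ is the least $a$ with $\varphi_a(w)>\tau_a$, if there is one. By~(\ref{phi}), a vertex with label $a$ lies in $K_a$. Call an $(n-1)$-cell of $Z$ {\it exceptional} if it has an unlabelled vertex, or if its vertices carry at least $n-1$ different labels. We claim that almost surely there are only finitely many exceptional cells.

For an $(n-1)$-cell $P$ and a function $f$, let $\osc_P(f)$ be the oscillation of $f$ on the vertices of the two $n$-cells containing $P$. As $W$ acts properly and cocompactly on $\Sigma$, we have
$$\sum_P\osc_P(f)^{n-1}<\infty\qquad\text{for every }f\in D^{n-1}.$$
If $P$ belongs to $Z$, then $|\sigma(w)-\tau|\leq\osc_P(\sigma)$ for each vertex $w$ of $P$. Hence all but finitely many vertices of $|Z|$ satisfy $\frac14\leq\sigma\leq\frac34$ and lie in some $K_a^-$. These vertices are labelled, by~(\ref{phi}).

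Next, suppose that $P$ carries at least $n-1$ labels, and let $a$ be any one of them except the largest. Then $\varphi_a>\tau_a$ at one vertex of $P$, and $\varphi_a\leq\tau_a$ at another. For given $P$ and $a$, this event depends only on $\tau_a$ and has probability at most $\osc_P(\varphi_a)$. The event that $P$ belongs to $Z$ depends only on $\tau$ and has probability at most $3\osc_P(\sigma)$. So the expected number of cells of $Z$ with at least $n-1$ labels is at most
$$3\sum_{a_1<\dots<a_{n-2}}\ \sum_P\ \osc_P(\sigma)\,\osc_P(\varphi_{a_1})\cdots\osc_P(\varphi_{a_{n-2}}).$$
Each inner sum involves a product of $n-1$ sequences in $\ell^{n-1}$, and is finite by H\"older's inequality. This proves the claim.

Fix thresholds for which there are finitely many exceptional cells. Let $Y\subset|Z|$ be the union of the closed non-exceptional $(n-1)$-cells. Then $Y$ contains all but finitely many cells of $|Z|$.

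{\it Step 5: the contradiction.}
Let $V_a$ be the union of the open cells of $Y$ which have a vertex labelled $a$. The sets $V_a$ form an open cover of $Y$, and each point lies in at most $n-2$ of them. By~(\ref{margin}) we have $V_a\subset O_a$. In particular $Y\subset O$.

Every nonempty intersection of the sets $O_a$ is convex, hence contractible. By the nerve theorem~\cite[Section~4.G]{Hatcher}, a partition of unity subordinate to $\{O_a\}$ defines a homotopy equivalence from $O$ to the nerve $\mathcal{N}$ of this cover. Its restriction to $Y$ is linearly homotopic to the map defined by a partition of unity subordinate to $\{V_a\}$. The latter map has image in the $(n-3)$-skeleton of $\mathcal{N}$. Therefore the restriction
$$H^{n-2}(O)\longrightarrow H^{n-2}(Y)$$
is zero.

Since $\Omega$ is contractible, the connecting map $H^{n-2}(O)\to H^{n-1}(\Omega,O)$ is onto. By naturality, $H^{n-1}(\Omega,O)\to H^{n-1}(|Z|,Y)$ is zero as well. We have inclusions of pairs
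$$(|Z|,Y)\subset(\Omega,O)\subset(\Sigma',\Sigma''),$$
so $[\kappa]$ restricts to zero on $(|Z|,Y)$. That is, on $|Z|$ we can write $\kappa=\delta\eta$, where $\eta$ is a cellular $(n-2)$-cochain which vanishes on $Y$. Such a cochain has finite support. We may therefore compute
$$\kappa(Z)=\delta\eta(Z)=\eta(\partial Z)=0,$$
contradicting~(\ref{odd}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aspherical}]
Let $W$ be a Coxeter group commensurable with $\pi_1(M)$. Then $W$ is virtually a Poincar\'e duality group of dimension $n$. By a theorem of Davis~\cite[Section~10.9]{Davis}, such a group splits as a product $W_0\times W_1$ of Coxeter groups, where $W_0$ is finite and the nerve of $W_1$ is a closed homology $(n-1)$-manifold with the homology of $S^{n-1}$. A connected closed homology manifold is a closed pseudomanifold. Hence Theorem~\ref{vanish} gives $\Hp(W_1)=0$ for $1<p\leq n-1$. Since $\pi_1(M)$ is quasi-isometric to $W_1$, the same holds for $\pi_1(M)$.
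\end{proof}

\end{document}
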